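\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lv}{\mathbf{v}}
\newcommand{\lx}{\mathbf{x}}
\DeclareMathOperator{\val}{val}

\title{Diameters of tropical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a tropical polytope is given by half-spaces or by generators in general position, all the lifts of these data to Hahn series have the same face lattice. We study the Hirsch problem for the polytopes obtained in this way. We prove that the linear Hirsch conjecture fails in the tropical setting: there are families of $m$ tropical half-spaces in general position whose vertex-edge graph has diameter $\Omega(m\log m)$. Hence, no pivoting rule makes the tropical simplex method linear. In contrast, the facet graph of a pure tropical polytope with generators in general position has diameter at most three times the Hirsch bound.
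\end{abstract}

\maketitle

\section{Introduction}

Tropical convexity is the analogue of convexity in which the sum is replaced by the maximum and the product by the sum. It takes place in the space $\TP^{n-1}:=\R^n/(1,\dots,1)\R$. Writing $[n]:=\{1,\dots,n\}$, the \emph{tropical polytope} generated by $v^1,\dots,v^p\in\TP^{n-1}$ is
\begin{equation}\label{eq:hull}
\PP=\Bigl\{\max_{r\in[p]}(\lambda_r+v^r)\;\Big|\;\lambda_1,\dots,\lambda_p\in\R\Bigr\},
\end{equation}
where the operations are coordinate-wise. Equivalently, a tropical polytope is a bounded intersection of finitely many \emph{tropical half-spaces}
\begin{equation}\label{eq:halfspaces}
\Bigl\{x\in\TP^{n-1}\;\Big|\;\max_{j\notin I_r}(c_{rj}+x_j)\le\max_{i\in I_r}(c_{ri}+x_i)\Bigr\},\qquad r\in[m],
\end{equation}
where $I_r$ is a non-empty proper subset of $[n]$ and the $c_{rk}$ are real numbers. A tropical polytope is \emph{pure} if it is the closure of its interior.

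Both descriptions can be lifted to ordinary polytopes over a field of Hahn series. If the tropical data are in general position, the face lattice of the lift depends only on these data~\cite{DY07,ABGJ15}. Thus, half-spaces in general position have a well-defined \emph{vertex graph}, which is the graph followed by the tropical simplex method of~\cite{ABGJ15}. Generators in general position have a well-defined \emph{facet graph}, in which two facets are adjacent when they share a ridge. Allamigeon and Katz~\cite{AK17} proved that, for pure polytopes, these facets tropicalize to an external representation, as Develin and Yu had conjectured.

A main reason to study these face lattices is to understand how much of the complexity of linear programming is already present in the tropical setting. Tropical lifts transfer pivoting rules to mean payoff games~\cite{ABGJ14}, and they were used to refute the continuous analogue of the Hirsch conjecture~\cite{ABGJ18}. The expressive powers of tropical and ordinary linear programs are compared in~\cite{ACGG26}. Here we consider the Hirsch problem itself, that is, the diameter of the graphs above. The \emph{linear Hirsch conjecture} is the assertion that the diameter of a polytope is at most a constant times its number of facets. Our main result is that it fails for tropical polytopes.

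\begin{theorem}\label{th:lower}
There is a constant $c>0$ such that, for every sufficiently large $m$, some tropical polytope is the intersection of at most $m$ half-spaces in general position whose vertex graph has diameter at least $c\,m\log m$.
\end{theorem}

The two distant vertices minimize and maximize a single coordinate of the lift. Therefore, the tropical simplex method needs $\Omega(m\log m)$ pivots on these instances, whatever the pivoting rule.

For ordinary polytopes, the questions about vertex graphs and facet graphs are equivalent by polarity. In the tropical setting, the facet graphs of the polytopes studied in~\cite{AK17} behave in the opposite way.

\begin{theorem}\label{th:upper}
Let $\PP\subset\TP^{n-1}$ be a pure tropical polytope with $p$ generators in general position. Then its facet graph has diameter at most $3(p-n+1)$.
\end{theorem}

Note that $p-n+1$ is the Hirsch bound in this situation.

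Let us recall what is known for ordinary polyhedra, referring to~\cite{San13} for a survey. The Hirsch bound was refuted by Klee and Walkup~\cite{KW67} in the unbounded case and by Santos~\cite{San12} for polytopes; see also~\cite{MSW15}. These examples exceed the bound by a small constant factor. Kalai and Kleitman~\cite{KK92} gave a quasi-polynomial upper bound. Very recently, as reported in~\cite{CW26}, OpenAI announced polytopes of superpolynomial diameter. So the rate in Theorem~\ref{th:lower} does not improve on what has been announced for arbitrary polytopes. The new point is that the examples are tropical and in general position. This is a strong requirement: every minor of the constraint matrix must be dominated by a single term, so that no cancellation between coefficients is available. To our knowledge, not even the original Hirsch bound was known to fail in this class. We do not obtain a superpolynomial lower bound in it. Our proof is self-contained and uses none of the counterexamples above.

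Several ingredients have antecedents. The incompatibility behind our basic gadget follows the incidence pattern on $4+4$ facets of Santos' prismatoid, as isolated in~\cite[Section~2.1]{MSW15}. Playing a growing family of constraints against a shrinking one is an idea from the abstract lower bound of Eisenbrand, H\"ahnle, Razborov and Rothvo\ss~\cite{EHRR10}. The recursive reuse of flattened bundles recalls the construction of Wiernik and Sharir~\cite{WS88}. The proof of Theorem~\ref{th:upper} pivots on spanning trees, as Balinski~\cite{Bal84} does for dual transportation polyhedra, and it rests on the characterization of purity in~\cite{AK17}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:pure} proves Theorem~\ref{th:upper}. Section~\ref{sec:walks} reduces Theorem~\ref{th:lower} to a statement on systems of inequalities in arbitrary position. The system we use is built in Section~\ref{sec:construction} and analyzed in Section~\ref{sec:proof}.

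\section{Preliminaries}\label{sec:prelim}

\subsection{General position}

A real matrix $(c_{rk})$ is in \emph{general position} if, in each of its square submatrices, the maximum of $\sum_r c_{r\sigma(r)}$ over the bijections $\sigma$ from rows to columns is attained only once. We apply this term to generators through the matrix $(v^r_k)$, and to the half-spaces~\eqref{eq:halfspaces} through the matrix $(c_{rk})$. The following fact is standard.

\begin{lemma}\label{lem:forest}
Let $(c_{rk})$ be a matrix with $n$ columns in general position, and let $x\in(\R\cup\{-\infty\})^n$ have a finite entry. For each row $r$ in a set $F$, suppose given an edge joining two distinct indices which attain $\max_k(c_{rk}+x_k)$. Then these edges form a forest on $[n]$. If $|F|=n-1$, they form a spanning tree, and no third index attains the maximum in a row of $F$.
\end{lemma}

\begin{proof}
The two orientations of a cycle would give two optimal bijections in the submatrix formed by its rows and indices. Suppose now that $|F|=n-1$ and that a third index $k$ attains the maximum in row $r$. Once the edge $r$ is removed, $k$ is connected to one of its two ends. Joining $k$ to that end by row $r$ would create a cycle.
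\end{proof}

\subsection{Lifts and their graphs}

Let $\K$ be the ordered field of real Hahn series in $t$ with real exponents. The valuation $\val$ of a series is the opposite of its least exponent, and $\val 0=-\infty$. The valuation turns products into sums, and sums of terms of the same sign into maxima. If the terms of largest valuation in a sum have a common sign, the sum has that sign. In particular, when the valuations of a matrix over $\K$ are in general position, all its minors are non-zero, and their signs depend only on the signs and valuations of the entries.

Let $v^1,\dots,v^p$ be in general position, with $p\ge n$. A \emph{lift} is the cone generated by positive vectors $\lv^r\in\K^n$ with $\val\lv^r=v^r$. Each facet contains exactly $n-1$ of these vectors, and we identify it with the corresponding subset of $[p]$. Two facets are adjacent in the \emph{facet graph} if they have $n-2$ common elements.

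Now let the half-spaces~\eqref{eq:halfspaces} be in general position, with a non-empty bounded intersection $\PP$. A \emph{lift} is a cone
\[
\Bigl\{\lx\in\K^n\;\Big|\;\lx\ge0,\ \sum_{j\notin I_r}\mathbf c_{rj}\lx_j\le\sum_{i\in I_r}\mathbf c_{ri}\lx_i\ \text{ for all }r\in[m]\Bigr\},
\]
where $\mathbf c_{rk}>0$ and $\val\mathbf c_{rk}=c_{rk}$. A non-zero vector $\lx$ of this cone has no zero coordinate. Otherwise, given $y\in\PP$, the points $\max(y,s+\val\lx)$ with $s\in\R$ would form an unbounded subset of $\PP$. Fixing one coordinate to $1$ thus gives a polytope whose facets come from the $m$ lifted half-spaces. The \emph{vertex graph} is the graph of its vertices and edges.

Both graphs are determined by signs of minors, so they do not depend on the lift.

\section{Facets of pure polytopes}\label{sec:pure}

In this section, $\PP$ is the polytope~\eqref{eq:hull}. We assume that it is pure, which forces $p\ge n$, and that its generators are in general position. We fix a lift.

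\subsection{Facets as trees}

For $x\in\TP^{n-1}$ and $j\in[n]$, consider the sector
\[
S(x,j):=\{y\mid y_j-x_j\ge y_k-x_k\text{ for all }k\in[n]\}.
\]
A point $x\in\PP$ is \emph{extreme of type $j$} if $\PP\cap S(x,j)=\{x\}$. Such a point is one of the generators. We use two results of Allamigeon and Katz.

\begin{proposition}[{\cite[Remark~6 and Lemma~7]{AK17}}]\label{prop:AK}
For every point $x$ of a tropical polytope and every $j\in[n]$, the sector $S(x,j)$ contains an extreme point of type $j$. The polytope is pure if and only if each of its extreme points has a single type.
\end{proposition}

When $v^r$ is extreme, we denote its type by $\tau(r)$. A non-zero vector $f\in\K^n$ is \emph{valid} if $\langle f,\lv^r\rangle\ge0$ for all $r\in[p]$. An index $k$ is \emph{dominant} for $(f,r)$ if it maximizes $\val f_k+v^r_k$. If $\langle f,\lv^r\rangle=0$, then $f$ is positive at some dominant index and negative at another one.

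\begin{lemma}\label{lem:type}
If $f$ is valid, $j$ is dominant for $(f,r)$ and $f_j<0$, then $v^r$ is extreme and $\tau(r)=j$.
\end{lemma}

\begin{proof}
Otherwise, Proposition~\ref{prop:AK} provides $s\ne r$ with $v^s\in S(v^r,j)$. By general position, $v^s_j-v^r_j>v^s_k-v^r_k$ for all $k\ne j$. Then $j$ is the only dominant index for $(f,s)$, so that $\langle f,\lv^s\rangle<0$.
\end{proof}

Let $F$ be a facet and $f$ its valid normal vector. By Lemmas~\ref{lem:forest} and~\ref{lem:type}, each $r\in F$ has exactly two dominant indices. One is $\tau(r)$, where $f$ is negative. The other, denoted by $\pi_F(r)$, is an index where $f$ is positive. The edges $\{\tau(r),\pi_F(r)\}$ form a spanning tree $T_F$ of $[n]$. Consequently, $f$ is negative on $\tau(F)$ and positive on the non-empty set
\[
I(F):=[n]\setminus\tau(F).
\]

\begin{lemma}\label{lem:component}
Let $F$ be a facet with normal vector $f$, and let $r\in F$. Let $g$ be a valid vector such that $\langle g,\lv^s\rangle=0$ for $s\in F\setminus\{r\}$, and $f_kg_k\ge0$ for all $k$. If $\val g_k-\val f_k$ is not constant in $k$, then the set $M$ of indices at which it is maximal is the component of $\pi_F(r)$ in $T_F-r$.
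\end{lemma}

\begin{proof}
Rescale $g$ so that the maximum is a small number $\varepsilon>0$. Then $f+g$ has the same signs as $f$, and $\val(f+g)$ is obtained from $\val f$ by adding $\varepsilon$ on $M$. For $s\in F$, the dominant indices for $(f+g,s)$ are among the ends of the edge $s$. If $s\ne r$, both ends are dominant, because $\langle f+g,\lv^s\rangle=0$. Hence, $M$ is one of the two components of $T_F-r$. If it were the component of $\tau(r)$, we would have $\langle f+g,\lv^r\rangle<0$.
\end{proof}

\subsection{Paths to the corners}

Suppose that $I(F)=\{i\}$. Then $T_F$ is a star centered at $i$. The validity of $f$ gives $\val f_j-\val f_i\le v^s_i-v^s_j$ for all $j\ne i$ and $s\in[p]$, with equality when $s$ is the element of $F$ of type $j$. This element is therefore the unique minimizer of $v^s_i-v^s_j$. Thus, at most one facet satisfies $I(F)=\{i\}$. We call it the \emph{corner} $C_i$.

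\begin{proposition}\label{prop:corner}
Let $F$ be a facet and $i\in I(F)$. Then $C_i$ exists, and there is a path from $F$ to $C_i$ along which a generator that has been dropped never returns. No facet of this path contains a generator of type $i$.
\end{proposition}

\begin{proof}
For $j\in\tau(F)$, put $\delta_j(F):=\val f_j-\val f_i$. Suppose that $I(F)\neq\{i\}$. The path in $T_F$ from $i$ to another element of $I(F)$ starts with an edge $r$ such that $\pi_F(r)=i$ and $\tau(r)\in\tau(F\setminus\{r\})$. Let $F'=(F\setminus\{r\})\cup\{r'\}$ be the adjacent facet obtained by dropping $r$, and let $f'$ be its normal vector. Then $\tau(F)\subseteq\tau(F')$. We claim that
\begin{equation}\label{eq:monotone}
i\in I(F'),\qquad \delta_j(F')\le\delta_j(F)\ \text{ for all }j\in\tau(F),\qquad \delta_{\tau(r)}(F')<\delta_{\tau(r)}(F).
\end{equation}

Assume first that $\tau(F')=\tau(F)$, so that $f$ and $f'$ have the same signs. The vector $\val f'-\val f$ is not constant, since Lemma~\ref{lem:forest} would otherwise give a forest with $n$ edges on $[n]$. So~\eqref{eq:monotone} follows from Lemma~\ref{lem:component} with $g=f'$.

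Assume now that $k:=\tau(r')\notin\tau(F)$. The signs of $f$ and $f'$ differ only at $k$. Let $g$ be a positive combination of $f$ and $f'$ with $g_k=0$. By Lemma~\ref{lem:component}, the vector $\val g-\val f$ is maximal at $i$ and not at $\tau(r)$. In particular, $i\ne k$. Moreover, $k$ is a leaf of $T_{F'}$. The same lemma applied to $F'$ and $r'$ therefore shows that $\val g-\val f'$ is constant outside $k$. This proves~\eqref{eq:monotone}.

We repeat this step as long as the current facet is not $C_i$. When $r$ is dropped, $\delta_{\tau(r)}$ becomes smaller than $v^r_i-v^r_{\tau(r)}$, and it never increases afterwards. Hence, $\tau(r)$ is never again dominant for $r$, and $r$ does not return. In particular, the process stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
A path along which dropped generators never return has length at most $p-n+1$, since these generators are distinct and lie outside the last facet. By Proposition~\ref{prop:corner}, it suffices to join any two corners $C_i\ne C_{i'}$ by such a path.

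Drop from $C_i$ its element of type $i'$, and let $F$ be the resulting facet. We have $I(F)\subseteq\{i,i'\}$ and $F\ne C_i$, so that $i'\in I(F)$. Proposition~\ref{prop:corner} now leads from $F$ to $C_{i'}$ without using any generator of type $i'$.
\end{proof}

\section{Walks in systems in arbitrary position}\label{sec:walks}

We turn to Theorem~\ref{th:lower}. A \emph{system} $\Sigma$ is a finite list of inequalities
\[
\max_{j\in J}(c_j+x_j)\le\max_{i\in I}(c_i+x_i),
\]
where $I$ and $J$ are disjoint non-empty subsets of $[n]$, which need not cover $[n]$. Its solution set in $\TP^{n-1}$ is denoted by $\PP(\Sigma)$. The system is \emph{bounded} if its inequalities with $|I|=|J|=1$ already define a bounded set. An inequality is \emph{tight} at a point if its two sides are equal.

Consider an ordinary line segment in $\PP(\Sigma)$. A \emph{frame} of this segment consists of $n-2$ distinct inequalities of $\Sigma$ and, for each of them, one edge $\{j,i\}$ with $j\in J$ and $i\in I$, subject to two conditions:
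\begin{enumerate}[label=(\roman*)]
\item along the whole segment, the inequality is tight, and the terms indexed by $j$ and $i$ attain the two maxima;
\item the $n-2$ edges form a forest on the set of variables.
\end{enumerate}
This forest has exactly two components. The difference of two variables of the same component is constant along the segment.

A \emph{walk} is a polygonal path in $\PP(\Sigma)$ together with a frame of each of its segments. A \emph{pivot} is a breakpoint at which the set of inequalities of the frame changes.

\begin{proposition}\label{prop:transfer}
Let $\Sigma$ be a bounded system of $m$ inequalities. Let $\lambda$ and $\mu$ be two of its variables such that the range of $\mu-\lambda$ on $\PP(\Sigma)$ is an interval $[0,T]$ with $T>0$. Assume that every walk from $\mu-\lambda=0$ to $\mu-\lambda=T$ has at least $L$ pivots. Then some tropical polytope is the intersection of $m$ half-spaces in general position whose vertex graph has diameter greater than $L$.
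\end{proposition}

\begin{proof}
Given $\eta\in(0,1)$, decrease every left-hand coefficient of $\Sigma$, and increase every right-hand coefficient, by an amount in $(0,\eta)$. The solutions stay in a bounded set independent of $\eta$. Add the missing variables to the left-hand sides, with coefficients so small that these terms never attain a maximum on that set. Choosing all these numbers generically, we get $m$ half-spaces in general position. Every $x\in\PP(\Sigma)$ satisfies the new inequalities strictly, so $(t^{-x_1},\dots,t^{-x_n})$ is an interior point of any lift.

Fix the coordinate $\lambda$ of the lift to $1$, and take two vertices which respectively minimize and maximize the coordinate $\mu$. The valuation of this coordinate is at most $0$ at the first vertex, and at least $T$ at the second. Suppose that, for a sequence of values of $\eta$ tending to $0$, these vertices are joined by a path with at most $L$ edges.

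An edge with ends $\mathbf a$ and $\mathbf b$ lies in $n-2$ of the lifted hyperplanes. Its valuation consists of the points $\max(\val\mathbf a,s+\val\mathbf b)$ with $s\in\R$. They form a polygonal line with at most $n$ segments, along which the $n-2$ corresponding tropical inequalities are tight. Subdivide this line so that, on each segment, every maximum is attained by a fixed term. The number of segments is bounded independently of $\eta$, and Lemma~\ref{lem:forest} provides a frame of each of them.

After passing to a subsequence, the number of segments and their frames do not depend on $\eta$, and the breakpoints converge. We discard the segments that shrink to a point. The limit is a walk of $\Sigma$ from $\mu-\lambda=0$ to $\mu-\lambda=T$ with fewer than $L$ pivots, a contradiction.
\end{proof}

\section{Construction of the system}\label{sec:construction}

We first describe the idea. The difference $\mu-\lambda$ plays the role of time. A \emph{staircase} is a family of inequalities $\lambda\le\max(x-\theta,u+\theta)$ in two variables $x$ and $u$, for many values of $\theta$. A gadget of constant size will force every walk to go through all the steps of one of a few staircases. The steps are attached to the nodes of a tree, and time-dependent \emph{locks} tie the variables of a node to those of its parent. While the locks are closed, a whole subtree acts as one staircase. When the top locks open, this staircase breaks into $32$ smaller ones, which feed new gadgets. Each level of the tree thus makes the walk pay again for a constant fraction of the same inequalities.

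Fix an integer $H\ge2$, and set
\[
\omega_h:=10^{4h},\qquad R_h:=3^{H-h}\omega_{H+1},\qquad \Gamma:=100R_0 .
\]

\subsection{Trees of inequalities}

Consider the complete rooted tree of height $H$ in which every inner node has $32$ children. Leaves have height $0$. The children of an inner node of height $h$ are labeled by the quadruples $(e,e',a,\sigma)$, where $e,e',\sigma\in\{+,-\}$ and $a\in\{1,2\}\times\{+,-\}$. For each $e$, we give the sixteen children $c$ whose label starts with $e$ the distinct \emph{offsets}
\[
o_c\in\{\omega_h/100,\ 2\omega_h/100,\ \dots,\ 16\omega_h/100\}.
\]

A \emph{copy} of the tree with \emph{base} variable $\lambda$ consists of the following variables and inequalities. Each inner node $\nu$ owns two variables $\alpha_+$ and $\alpha_-$. For each pair $(e,e')$, it also owns six variables
\[
x_{1+},\ x_{1-},\ x_{2+},\ x_{2-},\ u_+,\ u_- .
\]
Together with $\alpha:=\alpha_e$, these six variables form the \emph{block} $(\nu,e,e')$. With the child $c$ of $\nu$ labeled $(e,e',a,\sigma)$, we associate the expressions
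\[
\varphi_c:=x_a-o_c,\qquad \psi_c:=u_\sigma+o_c
\]
in the variables of this block.

Let $\nu$ be an inner node of height $h$, and write $\omega:=\omega_h$. We impose
\begin{gather}
|\alpha_\pm-\lambda|\le R_h,\qquad |z-\lambda|\le2R_h\quad\text{for every other variable $z$ of $\nu$},\label{eq:box}\\
\lambda+19\omega\le\max(\alpha_+,\alpha_-).\label{eq:size}
\end{gather}
In each block of $\nu$, we impose
\begin{gather}
\alpha-\omega\le\max(z_+,z_-)\le\alpha+\omega\qquad\text{for }(z_+,z_-)=(x_{1+},x_{1-}),\ (x_{2+},x_{2-}),\ (u_+,u_-),\label{eq:pair}\\
\alpha-3\omega\le\max(x_{1\sigma},x_{2\sigma'})\qquad\text{for all signs }\sigma,\sigma'.\label{eq:excl}
\end{gather}
Each pair gives exactly two inequalities in~\eqref{eq:pair}: a maximum on a left-hand side is never split. Finally, each node $c$ other than the root has a \emph{step}, which is the inequality
\begin{equation}\label{eq:step}
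\lambda\le\max(\varphi_c,\psi_c).
\end{equation}

We also assign a \emph{nominal value} $z^0$ to each variable $z$ of an inner node $\nu$. In the block $(\nu,e,e')$, put $P:=\varphi_\nu-20e\omega$ and $Q:=\psi_\nu+20e\omega$, and let
\begin{equation}\label{eq:nominal}
\alpha^0:=\max(P,Q),\qquad x_a^0:=\max(P,Q-\omega/2),\qquad u_\sigma^0:=\max(P-\omega/2,Q).
\end{equation}
If $\nu$ is the root, we take $\varphi_\nu=\psi_\nu=\lambda$ in this definition. Observe that
\begin{equation}\label{eq:nominalprop}
x_a^0,\,u_\sigma^0\in[\alpha^0-\omega/2,\alpha^0],\qquad \max(\alpha_+^0,\alpha_-^0)=\max(\varphi_\nu,\psi_\nu)+20\omega .
\end{equation}

The next lemma says that the steps of a subtree form a staircase when its variables are close to their nominal values. The subtree of a node includes that node.

\begin{lemma}\label{lem:staircase}
Let $\nu$ be a node of height $h$. There are numbers $\theta(\nu,c)\in[-21\omega_h,21\omega_h]$, indexed by the nodes $c$ of the subtree of $\nu$ and pairwise at distance at least $50$, with the following property. If $|z-z^0|\le\varepsilon$ for all the variables $z$ owned by nodes of this subtree, then
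\[
\bigl|\max(\varphi_c,\psi_c)-\max\bigl(\varphi_\nu-\theta(\nu,c),\,\psi_\nu+\theta(\nu,c)\bigr)\bigr|\le h\varepsilon .
\]
\end{lemma}

\begin{proof}
We use induction on $h$, and set $\theta(\nu,\nu):=0$. Let $c$ belong to the subtree of the child $c_1$ labeled $(e,e',a,\sigma)$. Put $\theta:=o_{c_1}+\theta(c_1,c)$ and $\theta(\nu,c):=20e\omega_h+\theta$. We have $|\theta|\le\omega_h/4$, and so~\eqref{eq:nominal} gives
\[
\max(x_a^0-\theta,\,u_\sigma^0+\theta)=\max(P-\theta,\,Q+\theta)=\max\bigl(\varphi_\nu-\theta(\nu,c),\,\psi_\nu+\theta(\nu,c)\bigr).
\]
By induction, $\max(\varphi_c,\psi_c)$ is within $(h-1)\varepsilon$ of $\max(x_a-\theta,u_\sigma+\theta)$. The estimate follows. The numbers coming from two distinct children differ by at least $\omega_h/100-42\omega_{h-1}\ge50$, and they all have absolute value at least $19\omega_h$.
\end{proof}

\subsection{Dates, locks and couplings}

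The system $\Sigma_H$ has two base variables $\lambda$ and $\mu$. It contains $H$ copies of the tree with base $\lambda$, numbered $1,\dots,H$, and $2H$ copies with base $\mu$, numbered $1,\dots,2H$.

List the pairs $(\rho,\nu)$, where $\rho$ is an integer with $-H<\rho\le2H$ and $\nu$ is an inner node, by increasing $\rho$ and, for equal $\rho$, by increasing depth of $\nu$. The \emph{date} of a pair is its rank in this list, so that the dates are $1,\dots,N$ for some $N$. We give the node $\nu$ of the $\lambda$-copy number $\rho$ the date of $(\rho,\nu)$. We give the node $\nu$ of the $\mu$-copy number $\rho$ the date of $(\rho-\operatorname{depth}\nu,\nu)$. Then:
\begin{itemize}
\item in a $\lambda$-copy, descendants have later dates than their ancestors;
\item in a $\mu$-copy, descendants have earlier dates than their ancestors;
\item the inner nodes of the $\lambda$-copies have distinct dates, and each of them shares its date with exactly one node of a $\mu$-copy. This node, its \emph{partner}, has the same height.
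\end{itemize}

Let $\nu$ be an inner node with date $k$ which is not a root. Put $\kappa_\nu:=\mu-(k-\frac12)\Gamma$ in a $\lambda$-copy, and $\kappa_\nu:=\lambda+(k+\frac12)\Gamma$ in a $\mu$-copy. The two \emph{locks} of a variable $z$ of $\nu$ are the inequalities
\begin{equation}\label{eq:lock}
z\le\max(z^0+1/H,\ \kappa_\nu),\qquad z^0\le\max(z+1/H,\ \kappa_\nu).
\end{equation}

Next, let $\nu$ be an inner node of a $\lambda$-copy, with date $k$, height $h$ and partner $\nu'$, and write $\omega:=\omega_h$. For each pair $(e,e')$, we \emph{couple} the blocks $(\nu,e,e')$ and $(\nu',e',e)$. Denote the variables of the first block by $\alpha,x_a,u_\sigma$. Denote by $\beta,y_a,w_\sigma$ the corresponding variables of the second block, \emph{decreased by $k\Gamma$}. For all signs $\sigma,\sigma'$ and all $i,j\in\{1,2\}$ as indicated, we impose
\begin{align}
\alpha-2\omega&\le\max(x_{i\sigma},\ y_{j\sigma'}+4\omega,\ \beta-\omega)\quad(i\ne j),&\alpha-2\omega&\le\max(u_\sigma,\beta),\label{eq:early}\\
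\beta-2\omega&\le\max(y_{j\sigma'},\ x_{i\sigma}+4\omega,\ \alpha-\omega)\quad(i=j),&\beta-2\omega&\le\max(w_\sigma,\alpha).\label{eq:late}
\end{align}
The last two inequalities of $\Sigma_H$ are $0\le\mu-\lambda\le T$, where $T:=(N+1)\Gamma$.

\begin{lemma}\label{lem:count}
The system $\Sigma_H$ is bounded and has at most $21H\cdot32^H$ inequalities. The range of $\mu-\lambda$ on $\PP(\Sigma_H)$ is $[0,T]$.
\end{lemma}

\begin{proof}
Boundedness follows from~\eqref{eq:box} and the bounds on $\mu-\lambda$. An inner node accounts for $52+1+24+16$ inequalities in~\eqref{eq:box}--\eqref{eq:excl}, for the $32$ steps of its children, for at most $52$ locks, and for at most $40$ coupling inequalities. This makes at most $217$. There are $3H(32^H-1)/31$ inner nodes, which gives the bound.

Choose any $\lambda$ and $\mu$ with $0\le\mu-\lambda\le T$, and give the other variables their nominal values, starting from the roots. The locks hold. The steps hold by Lemma~\ref{lem:staircase} applied to the roots with $\varepsilon=0$. Then~\eqref{eq:size}--\eqref{eq:excl}, \eqref{eq:early} and~\eqref{eq:late} follow from~\eqref{eq:nominalprop}. Every variable is within $21(\omega_1+\dots+\omega_H)\le\omega_{H+1}$ of its base, so~\eqref{eq:box} holds too.
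\end{proof}

\section{Proof of the lower bound}\label{sec:proof}

Fix a walk of $\Sigma_H$ from $\mu-\lambda=0$ to $\mu-\lambda=T$, parametrized by arc length. Fix also an inner node $\nu$ of a $\lambda$-copy, with date $k$, height $h$ and partner $\nu'$. Write $\omega:=\omega_h$, and let $S:=1+32+\dots+32^{h-1}$ be the number of nodes in the subtree of a child of $\nu$. We are going to find $S-1$ pivots at points satisfying
\begin{equation}\label{eq:period}
|\mu-\lambda-k\Gamma|\le\Gamma/10 .
\end{equation}

\subsection{Choice of two coupled blocks}

\begin{lemma}\label{lem:choice}
There are two coupled blocks of $\nu$ and $\nu'$, and a portion $W$ of the walk, such that $\beta-\alpha$ goes from $-3\omega$ to $3\omega$ along $W$, and every point of $W$ satisfies~\eqref{eq:period} and
\begin{equation}\label{eq:high}
\alpha\ge\lambda+13\omega,\qquad\beta\ge\mu-k\Gamma+13\omega .
\end{equation}
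\end{lemma}

\begin{proof}
Let $\beta_\pm$ be the variables $\alpha_\pm$ of $\nu'$ decreased by $k\Gamma$. Put $\bar\alpha:=\max(\alpha_+,\alpha_-)$, for the variables of $\nu$, and $\bar\beta:=\max(\beta_+,\beta_-)$. By~\eqref{eq:box}, the difference $\bar\beta-\bar\alpha$ is less than $-3\omega$ at the beginning of the walk, and greater than $3\omega$ at its end.

Consider the first point where $\bar\beta=\bar\alpha+3\omega$, and choose $e'$ such that $\beta_{e'}=\bar\beta$ there. Let $W$ start at the last previous point where $\beta_{e'}=\bar\alpha-3\omega$, and choose $e$ such that $\alpha_e=\bar\alpha$ at this starting point. Let $W$ end as soon as $\beta_{e'}=\alpha_e+3\omega$. This happens no later than the point first considered. Along $W$, we therefore have
\[
\bar\alpha-3\omega\le\beta_{e'}\le\bar\beta\le\bar\alpha+3\omega\qquad\text{and}\qquad\beta_{e'}\le\alpha_e+3\omega .
\]
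Hence, $\alpha_e\ge\bar\alpha-6\omega$ and $\beta_{e'}\ge\bar\beta-6\omega$. By~\eqref{eq:size}, this gives~\eqref{eq:high} for the blocks $(\nu,e,e')$ and $(\nu',e',e)$. Finally, \eqref{eq:box} gives $|\mu-\lambda-k\Gamma|\le2R_h+3\omega\le\Gamma/10$.
\end{proof}

From now on, we only consider these two blocks and the points of $W$. We state the next lemmas for the block of $\nu$. They hold for the block of $\nu'$ with the same proofs, after exchanging $(\alpha,x,u,\lambda)$ with $(\beta,y,w,\mu-k\Gamma)$ and reversing $W$. Indeed, the difference between the conditions $i\ne j$ and $i=j$ in~\eqref{eq:early} and~\eqref{eq:late} will only matter in Proposition~\ref{prop:pivots}.

\subsection{Free variables}

Let $Z$ be the set of variables owned by the proper descendants of $\nu$.

\begin{lemma}\label{lem:locked}
At every point of $W$, the following properties hold:
\begin{enumerate}[label=(\roman*)]
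\item no lock of a variable of $\nu$ is tight;
\item every $z\in Z$ satisfies $|z-z^0|\le1/H$, at most one of its two locks is tight, and the term $\kappa$ does not attain the maximum in these locks;
\item a tight inequality involving a variable of $Z$ is a lock or a step.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:box}, all the variables of the copy and their nominal values are within $R_0$ of its base. By~\eqref{eq:period} and the ordering of the dates, $\kappa_\nu$ exceeds the base by at least $40R_0$, while $\kappa_c$ is below the base by at least $40R_0$ for every proper inner descendant $c$ of $\nu$. This proves (i) and (ii).

Let $c$ be such a descendant, of height $h'$. By (ii) and the bounds~\eqref{eq:box} for the parent of $c$, the variables of $c$ are at distance less than $2R_{h'+1}+\omega_{h'+1}\le R_{h'}$ from the base. So~\eqref{eq:box} is strict for $c$. By (ii), \eqref{eq:nominalprop} and the step of $c$, the inequality~\eqref{eq:size} is strict. Also by (ii) and~\eqref{eq:nominalprop}, the variables of a block of $c$ are at distance less than $\omega_{h'}$ from its variable $\alpha$. Hence, \eqref{eq:pair}, \eqref{eq:excl} and~\eqref{eq:early} are strict. Finally, the date of $c$ is at least $k+1$, so that $\beta\le\alpha-\Gamma/2$ in each coupling of $c$. Thus, \eqref{eq:late} is strict.
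\end{proof}

Each pair $(a,\sigma)$ determines a child of $\nu$ attached to our block. We call \emph{staircase $(a,\sigma)$} the set of the $S$ steps in the subtree of this child. By Lemmas~\ref{lem:staircase} and~\ref{lem:locked}, these steps correspond to numbers $\theta_1<\dots<\theta_S$ in $[-\omega/4,\omega/4]$, with gaps at least $50$, such that along $W$,
\begin{equation}\label{eq:stair}
\begin{aligned}
\max(x_a-\theta_r,\,u_\sigma+\theta_r)&\ge\lambda-1&&\text{for all }r\in[S],\\
\max(x_a-\theta_r,\,u_\sigma+\theta_r)&\le\lambda+1&&\text{if the $r$-th step is tight.}
\end{aligned}
\end{equation}

Consider a point of $W$ and the frame of a segment containing it. Let $z$ be one of the six variables $x_a,u_\sigma$. We say that $z$ is \emph{free} if its component in the frame is contained in $\{z\}\cup Z$. In this case, all the variables outside $\{z\}\cup Z$ lie in the other component. Consequently, their differences are constant along the segment, and \emph{at most one of the six variables is free}.

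\begin{lemma}\label{lem:free}
If $x_a$ is not free, then the frame contains a step of a staircase $(a,\pm)$, or $x_a$ is an end of an edge given by one of the following inequalities:
\begin{enumerate}[label=(\alph*)]
\item the lower bound in~\eqref{eq:box}, and then $x_a=\lambda-2R_h$;
\item \eqref{eq:pair}, and then $x_a\ge\alpha-\omega$;
\item \eqref{eq:excl}, and then $x_a=\alpha-3\omega$;
\item \eqref{eq:early}, and then $x_a=\alpha-2\omega$;
\item \eqref{eq:late}, and then $x_a\ge\alpha-5\omega$ and $\beta-\alpha\ge\omega$.
\end{enumerate}
If $u_\sigma$ is not free, then the frame contains a step of some staircase $(a,\sigma)$, or $u_\sigma$ is an end of an edge given by one of the following inequalities:
\begin{enumerate}[label=(\alph*$'$)]
\item the lower bound in~\eqref{eq:box}, and then $u_\sigma=\lambda-2R_h$;
\item \eqref{eq:pair}, and then $u_\sigma\ge\alpha-\omega$;
\item \eqref{eq:early}, and then $u_\sigma=\min(u_+,u_-)=\alpha-2\omega$ and $\beta-\alpha\le-2\omega$.
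\end{enumerate}
Moreover, \eqref{eq:pair} gives at most one edge for each of the three pairs.
\end{lemma}

\begin{proof}
Suppose that $z$ is not free. The frame contains a path from $z$ to a variable outside $\{z\}\cup Z$, with all its intermediate variables in $Z$.

Assume that there are intermediate variables. By Lemma~\ref{lem:locked}, the first edge comes from a lock of a variable $z_1$ owned by a child $c$ of $\nu$, where $z$ occurs in $\varphi_c$ or $\psi_c$. The other lock of $z_1$ is not tight. Hence, the next edge comes from a step, or from a lock of a variable one level lower. Repeating this argument, we see that the path ends with a step of the subtree of $c$.

Otherwise, the path is a single edge. It does not come from a lock, by Lemma~\ref{lem:locked}. It does not come from the upper bound in~\eqref{eq:box}, because $z\le\alpha+\omega<\lambda+2R_h$. The remaining inequalities involving $z$ are the steps of the children of $\nu$ and those listed in the statement. The stated consequences express that the inequality is tight and that the term in $z$ attains the maximum; in (c$'$) we also use~\eqref{eq:pair}. The last assertion holds because the two inequalities of a pair cannot both be tight.
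\end{proof}

\subsection{Descending a staircase}

We say that $x_a$ is \emph{deep} if $x_a\le\alpha-6\omega$, and that $y_b$ is deep if $y_b\le\beta-6\omega$. By~\eqref{eq:pair} and~\eqref{eq:excl}, at most one $x_a$ is deep at any point. By~\eqref{eq:high} and~\eqref{eq:stair}, the variable $x_a$ is deep whenever $x_a=\lambda-2R_h$ or a step of a staircase $(a,\pm)$ is tight.

\begin{lemma}\label{lem:forced}
If $\beta-\alpha=-2\omega$ and no $x_a$ is deep, then some $x_a$ is free.
\end{lemma}

\begin{proof}
Only cases (b), (c) and (d) of Lemma~\ref{lem:free} can occur.

Suppose that an inequality~\eqref{eq:excl} is tight, say for $x_{1\sigma}$ and $x_{2\sigma'}$. These two variables are at most $\alpha-3\omega$, so (b) and (d) do not apply to them. The other two variables $x_a$ are at least $\alpha-\omega$, so no other inequality~\eqref{eq:excl} is tight. The tight one gives at most one edge. Thus, $x_{1\sigma}$ or $x_{2\sigma'}$ is free.

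Suppose now that no inequality~\eqref{eq:excl} of the block is tight. By~\eqref{eq:excl} for the coupled block, there is $j\in\{1,2\}$ such that $y_{j+}$ and $y_{j-}$ are both at least $\beta-3\omega$. Then $y_{j\pm}+4\omega\ge\alpha-\omega$. For $i\ne j$, the inequalities~\eqref{eq:early} involving $x_{i+}$ or $x_{i-}$ are therefore strict. Only (b) can apply to these two variables, so one of them is free.
\end{proof}

We call a point of $W$ \emph{early} if
\[
\beta-\alpha\le-2\omega\quad\text{and}\quad\min(u_+,u_-)\ge\alpha-2\omega ,
\]
and \emph{late} if $\beta-\alpha\ge2\omega$ and $\min(w_+,w_-)\ge\beta-2\omega$. By~\eqref{eq:early} and~\eqref{eq:late}, every point with $\beta-\alpha<-2\omega$ is early, and every point with $\beta-\alpha>2\omega$ is late. The following lemma is the core of the argument.

\begin{lemma}\label{lem:alternative}
Let $[s_0,s_1]$, with $s_0<s_1$, be an interval of $W$ whose only early point is $s_0$. Then $\beta-\alpha=-2\omega$ at $s_0$. Moreover, some $x_a$ is deep on the whole interval, or the interval contains at least $S-1$ pivots.
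\end{lemma}

\begin{proof}
We have $\beta-\alpha\ge-2\omega$ on $(s_0,s_1]$, which gives the first assertion. Let $s^*$ be the first point of the interval at which $u_+$ or $u_-$ is equal to $\lambda-2R_h$, and put $s^*:=s_1$ if there is none. By~\eqref{eq:high}, we have $s^*>s_0$.

We claim that one and the same $x_a$ is deep on $[s_0,s^*]$. Consider a point of $(s_0,s^*)$ where no $x_a$ is deep. No step of the eight staircases is tight there, and cases (a$'$) and (c$'$) of Lemma~\ref{lem:free} are excluded. Hence, $u_+$ or $u_-$ is free in the frame of every segment containing this point. It follows that the continuous functions $\min_a x_a-\alpha$ and $\beta-\alpha$ are locally constant on the part of $(s_0,s^*)$ where the first one exceeds $-6\omega$. If this part is not empty, both functions are thus constant on the whole of $(s_0,s^*)$, and the second one is equal to $-2\omega$. Lemma~\ref{lem:forced} then gives a second free variable, which is impossible. So some $x_a$ is deep at each point of $[s_0,s^*]$. The four conditions ``$x_a$ is deep'' are closed and mutually exclusive, and the claim follows.

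It remains to treat the case where $u_\sigma=\lambda-2R_h$ at $s^*$ for some $\sigma$. Since $u_\sigma\ge\lambda+11\omega$ at $s_0$, for each $r\in[S]$ there is a point of $(s_0,s^*)$ where
\[
u_\sigma=\lambda-\theta_r-25 .
\]
At this point, \eqref{eq:stair} gives $x_a-\theta_r\ge\lambda-1$. Hence, $x_a-\theta_{r'}\ge\lambda+49$ for $r'<r$, and $u_\sigma+\theta_{r'}\ge\lambda+25$ for $r'>r$. The only step of the staircase $(a,\sigma)$ that can be tight is therefore the $r$-th one. No step of the other seven staircases is tight, because the other variables $x_{a'}$ are not deep and $u_{-\sigma}\ge\alpha-\omega$. Besides, none of the cases (a)--(e) applies to $x_a$, and none of the cases (a$'$)--(c$'$) applies to $u_\sigma$.

Since $x_a$ and $u_\sigma$ cannot both be free, the frame contains the $r$-th step, and no other step of this staircase. So the frames on $(s_0,s^*)$ use at least $S$ different sets of inequalities.
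\end{proof}

\begin{proposition}\label{prop:pivots}
The portion $W$ contains at least $S-1$ pivots.
\end{proposition}

\begin{proof}
Suppose not. The portion $W$ starts at an early point and ends at a late one. Let $s_1$ be its first late point, and let $s_0$ be the last early point before $s_1$. By Lemma~\ref{lem:alternative} and its counterpart for the block of $\nu'$, two variables $x_{i\sigma}$ and $y_{j\sigma'}$ are deep on the whole of $[s_0,s_1]$.

At $s_0$ we have $\beta=\alpha-2\omega$, and so
\[
\max(x_{i\sigma},\ y_{j\sigma'}+4\omega,\ \beta-\omega)\le\alpha-3\omega .
\]
By~\eqref{eq:early}, this forces $i=j$. At $s_1$ we have $\alpha=\beta-2\omega$, and so
\[
\max(y_{j\sigma'},\ x_{i\sigma}+4\omega,\ \alpha-\omega)\le\beta-3\omega .
\]
This contradicts~\eqref{eq:late}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The conditions~\eqref{eq:period} for distinct dates are mutually exclusive. Hence, the pivots that Proposition~\ref{prop:pivots} provides for the different inner nodes of the $\lambda$-copies are distinct. There are $H\cdot32^{H-h}$ such nodes of height $h$. When $h\ge2$, each of them contributes at least $32^{h-1}$ pivots. Every walk from $\mu-\lambda=0$ to $\mu-\lambda=T$ thus has at least $H(H-1)32^{H-1}$ pivots.

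By Lemma~\ref{lem:count} and Proposition~\ref{prop:transfer}, some tropical polytope is the intersection of at most $m_H:=21H\cdot32^H$ half-spaces in general position whose vertex graph has diameter greater than
\[
H(H-1)32^{H-1}=\frac{H-1}{672}\,m_H .
\]
Given a large $m$, take the largest $H$ such that $m_H\le m$. Then $m_H\ge m/64$ and $H=\Omega(\log m)$, which completes the proof.
\end{proof}

We end with the questions that the two theorems leave open.

\begin{remark}
For half-spaces in general position, the largest diameter of the vertex graph lies between $\Omega(m\log m)$ and the quasi-polynomial bound of~\cite{KK92}. We do not know whether it is polynomial. For generators in general position, purity enters only through Lemma~\ref{lem:type}, which prevents the negative end of an edge of $T_F$ from changing during a pivot. We do not know whether facet graphs still have linear diameter without this hypothesis.
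\end{remark}

\end{document}
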